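\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\tp}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rdeg}{rdeg}

\begin{document}
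\title{Real degree of the Grassmannian as an affine variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and Ye determined the degree $d_{k,n}$ of the Grassmannian $\Gr(k,\RR^n)$ embedded as projection or involution matrices. This number counts the complex solutions of a linear system, so it is a priori only an upper bound for the number of solutions that represent subspaces of $\RR^n$. We will show that the bound is attained for all $k$ and $n$, by constructing $k(n-k)$ linear equations whose $d_{k,n}$ solutions are distinct and real. We will prove the same for every real Schubert variety, for the complex Grassmannian embedded as Hermitian matrices, and for the special orthogonal group. The last case resolves a conjecture of Brandt, Bruce, Brysiewicz, Krone, and Robeva.
\end{abstract}

\maketitle

\section{Introduction}

In computations, a subspace is commonly stored as its orthogonal projector $P$ or as the reflection $X=2P-I$. This turns the real and complex Grassmannians into compact real affine varieties,
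\begin{align}
\Gr(k,\RR^n)&=\{X\in\RR^{n\times n}: X^\tp=X,\; X^2=I,\; \tr(X)=2k-n\},\label{eq:real}\\
\Gr(k,\CC^n)&=\{X\in\CC^{n\times n}: \overline{X}{}^\tp=X,\; X^2=I,\; \tr(X)=2k-n\}.\label{eq:herm}
\end{align}
Devriendt, Friedman, Reinke, and Sturmfels \cite{DFRS} computed the degree $d_{k,n}$ of \eqref{eq:real} in small cases, and Lim and Ye \cite[Theorem~4.3]{LY} found a formula for all $k$ and $n$. The degrees of the special orthogonal group and of the Stiefel manifolds had been obtained in \cite{BBBKR} and \cite{BG}. Further enumerative questions about the model \eqref{eq:real} are studied in \cite{FH,FHR}.

These degrees count points on the \emph{complex locus}, i.e., the Zariski closure in the complexified ambient space. A nonreal point on the complex locus of \eqref{eq:real} does not represent a subspace of $\RR^n$. The corresponding count for the manifold itself is the following. For a real affine variety of dimension $p$, let its \emph{real degree}, written $\rdeg$, be the largest number of nondegenerate real solutions that $p$ real affine-linear equations can have on it. Then $\rdeg\le\deg$, and the inequality may be strict: the curve $x^4+y^4=1$ has degree four and real degree two.

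Our main result, Theorem~\ref{thm:main}, is that nothing is lost in passing to real solutions:
\begin{equation}\label{eq:main}
\rdeg\Gr(k,\RR^n)=d_{k,n},\qquad \rdeg\Gr(k,\CC^n)=\deg\Gr(k,\CC^n),\qquad \rdeg\SO_n(\RR)=\deg\SO_n(\RR)
\end{equation}
for all $1\le k<n$. The first equality strengthens the theorem of Lim and Ye from a count of complex points to a sharp count of real subspaces, and Corollary~\ref{cor:schubert} extends it to all real Schubert varieties. Lim and Ye left open whether their results have counterparts for \eqref{eq:herm}. The second equality, together with Proposition~\ref{prop:values}, gives one for their degree theorem. The third equality was conjectured in \cite{BBBKR}. The first equality is elementary for $k=1$, where \eqref{eq:real} is a Veronese variety, but we do not know of an earlier proof for $2\le k\le n-2$.

For the Pl\"ucker embedding, the analogous statement is due to Sottile \cite{Sottile}; see \cite{Vakil,MTV} for far-reaching extensions. We borrow his strategy, which is to cut repeatedly by special hyperplanes whose sections are reduced unions of real varieties, and then to perturb. Cutting by a corner entry of a matrix, as we will do, is also how Knutson \cite{Knutson} treats matrix Schubert varieties. These arguments rely on a Borel subgroup, and the symmetry groups of the three manifolds in \eqref{eq:main} have no Borel subgroup defined over $\RR$. The degeneration by total degree studied in \cite{DFRS,LY} does not help either. Its limit consists of symmetric matrices with $X^2=0$, and the only real one is $X=0$.

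Our remedy, in Section~\ref{sec:loci}, is to place each complex locus in a symmetric variety of twice its dimension, on which a real Borel subgroup does act. The Borel orbits are transverse to the complex locus and so stratify it. In Section~\ref{sec:slice} we prove the two facts on which the paper rests: a corner entry vanishes only to first order on a stratum, and its zero set has no component at infinity. The main result and its consequences are in Section~\ref{sec:deg}.

\subsection{Real degree for practitioners}

Suppose an unknown $k$-dimensional subspace of $\RR^n$ is to be recovered from $k(n-k)$ linear measurements $\tr(A_jP)=b_j$ of its projector. A homotopy method will return $d_{k,n}$ complex candidates, and one might hope that most can be discarded for not being real. By \eqref{eq:main}, there is a nonempty open set of data for which none can. For instance, sixteen measurements can be consistent with exactly $7056$ four-dimensional subspaces of $\RR^8$. The least squares function $\sum_j(\tr(A_jP)-b_j)^2$ then has $7056$ isolated global minimizers on $\Gr(4,\RR^8)$.

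\section{Notations and background}

Varieties are complex and reduced, but need not be irreducible. If $Y$ is defined over $\RR$, we write $Y(\RR)$ for its real points. A solution of $q$ equations on a variety of pure dimension $q$ is \emph{nondegenerate} if it is a smooth point at which the differentials of the equations are linearly independent on the tangent space. The outside results that we rely on are collected below.

\subsection{Algebraic geometry}

The degree of an affine variety $Y$ of pure dimension is the sum of the degrees of the projective closures of its components. We use B\'ezout's theorem in two forms \cite[Sections~8.4 and~12.3]{Fulton}. A hyperplane containing no component of the closure of $Y$ cuts out a cycle of degree $\deg Y$ on it. Also, the common zero set in $Y$ of polynomials of positive degrees $m_1,\dots,m_q$ has at most $m_1\cdots m_q\deg Y$ irreducible components. The next result is due to Brion \cite{Brion03}.

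\begin{lemma}\label{lem:brion}
An irreducible closed subvariety of a flag variety $G/B$ is normal if its class is a sum of distinct Schubert classes.
\end{lemma}

\subsection{Algebraic groups}

For the two parts of the following, see \cite{Springer} and \cite[Theorem~3.3.7]{CG} respectively.

\begin{lemma}\label{lem:groups}
Let $G$ be a connected complex reductive group and $B$ a Borel subgroup.
\begin{enumerate}[\upshape (i)]
\item If $\theta$ is an involutive automorphism of $G$, then $B$ contains a $\theta$-stable maximal torus.
\item If $\cO'$ is a nilpotent adjoint orbit, then $\dim(\cO'\cap\mathfrak b)=\frac12\dim\cO'$, where $\mathfrak b$ is the Lie algebra of $B$.
\end{enumerate}
\end{lemma}

For a simple root $\alpha$, we write $\alpha^\vee$ for its coroot, $s_\alpha$ for its reflection, and $P_\alpha\supset B$ for its minimal parabolic subgroup. Thus $P_\alpha/B\cong\mathbb P^1$.

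\subsection{Combinatorics}

Let $W$ be a Weyl group with Bruhat order $\le$ and length function $\ell$. If $\sigma\in W$ and $\sigma^2=1$, let $\ell'(\sigma)$ be the multiplicity of $-1$ as an eigenvalue of $\sigma$ on the Cartan subalgebra, and set
\[
\rho(\sigma)\coloneqq\tfrac12\bigl(\ell(\sigma)+\ell'(\sigma)\bigr).
\]
The following is proved in \cite{Incitti,Hultman}; see also \cite{RS}.

\begin{lemma}\label{lem:graded}
The Bruhat order on $\{\sigma\in W:\sigma^2=1\}$ is graded with rank function $\rho$. In particular, $\sigma'<\sigma$ implies $\rho(\sigma')\le\rho(\sigma)-1$.
\end{lemma}

The Weyl group of $\Sp_{2n}$ is the centralizer in $\mathfrak S_{2n}$ of the order-reversing permutation $w_0$, and its Bruhat order is induced by that of $\mathfrak S_{2n}$ \cite[Section~8.1]{BB}.

\section{Complex loci inside symmetric varieties}\label{sec:loci}

Let $1\le k<n$. We treat three cases together, named after their root systems. Each consists of a group $G\subseteq\GL_N(\CC)$, a space $V\subseteq\CC^{N\times N}$ on which $G$ acts by $g\cdot X=gXg^{-1}$, and a closed orbit $\cO\subseteq\{X\in V:X^2=I\}$. We write $\cS$ for the space of complex symmetric $N\times N$ matrices and put
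\[
M\coloneqq\cO\cap\cS,\qquad p\coloneqq\tfrac12\dim\cO .
\]
Let $R$ be the $n\times n$ matrix with ones on the antidiagonal and zeros elsewhere.

\textsc{Case A:} $N=n$, $G=\GL_n(\CC)$, $V=\CC^{n\times n}$, and $\cO$ is the set of involutions of trace $2k-n$. The stabilizer of a point is $\GL_k\times\GL_{n-k}$, so $p=k(n-k)$. Here $M$ is the complex locus of \eqref{eq:real} \cite[Section~3]{LY}.

\textsc{Case C:} $N=2n$, $G$ is the symplectic group of $J=\begin{bsmallmatrix}0&R\\-R&0\end{bsmallmatrix}$, $V=\{X:JX\text{ is skew-symmetric}\}$, and $\cO$ is the set of involutions in $V$ of trace $2(2k-n)$. The eigenspaces of such an involution are $J$-orthogonal, so the stabilizer is $\Sp_{2k}\times\Sp_{2n-2k}$ and $p=2k(n-k)$. After reversing the last $n$ basis vectors, $V\cap\cS$ consists of the matrices
\begin{equation}\label{eq:SA}
X=\begin{bmatrix}S&-A\\A&S\end{bmatrix},\qquad S^\tp=S,\quad A^\tp=-A.
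\end{equation}
Such an $X$ is similar to $\diag(x,x^\tp)$, where $x=S+iA$. The linear isomorphism $X\mapsto x$ takes $M$ to the conjugacy class of involutions of trace $2k-n$ in $\CC^{n\times n}$, and it takes real matrices to Hermitian ones. Thus $M$ is the complex locus of \eqref{eq:herm}.

\textsc{Case D:} $N=2n$, $G$ is the special orthogonal group of $J=\begin{bsmallmatrix}0&R\\R&0\end{bsmallmatrix}$, and again $V=\{X:JX\text{ is skew-symmetric}\}$, which is now the Lie algebra of $G$. The eigenspaces of an involution in $V$ are isotropic. So the involutions form two $G$-orbits, with stabilizer $\GL_n$, and these are distinguished by $\Pf(JX)$. In a real orthonormal eigenbasis of $J$, the space $V\cap\cS$ consists of the matrices $X=\begin{bsmallmatrix}0&Q\\Q^\tp&0\end{bsmallmatrix}$. Here $X^2=I$ means that $Q$ is orthogonal, and $\Pf(JX)$ equals $\det Q$ up to a fixed sign. We choose the orbit $\cO$ for which $M\cong\SO_n(\CC)$. Then $p=\binom n2$.

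In all cases, $G$ and $V$ are stable under transposition and complex conjugation. The upper triangular matrices in $G$ form a Borel subgroup $B$, and the diagonal ones form a maximal torus $T$. The diagonal entries are distinct characters $\chi_1,\dots,\chi_N$ of $T$, and the Weyl group $W\subseteq\mathfrak S_N$ permutes them. In Cases C and D we have $\chi_{\bar a}=-\chi_a$, where $\bar a=N+1-a$. In these two cases $V$ is defined by the equations $X_{a\bar a}=0$ and $X_{ab}=\pm X_{\bar b\bar a}$, with fixed signs.

\begin{lemma}[Transversality]\label{lem:trans}
Let $\cO'$ be a $G$-orbit in $V$ that meets $\cS$. Then $\cO'\cap\cS$ is smooth of pure dimension $\frac12\dim\cO'$, and it is transverse in $\cO'$ to every smooth $B$-stable locally closed subvariety.
\end{lemma}

\begin{proof}
Write the Lie algebra of $G$ as $\mathfrak g=\mathfrak k\oplus\mathfrak s$, its skew-symmetric and symmetric parts. Transposition preserves $\cO'$, so its fixed locus $\cO'\cap\cS$ is smooth, with tangent space $[\mathfrak g,X]\cap\cS=[\mathfrak k,X]$ at $X$. Transversality follows from $\mathfrak g=\mathfrak k+\mathfrak b$.

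In Cases A and D, the maps $\ad X:\mathfrak k\to\mathfrak s$ and $\ad X:\mathfrak s\to\mathfrak k$ are adjoint up to sign under the trace form. They therefore have the same rank, which gives the dimension. In Case C, the same argument applied to $\CC^{N\times N}=\mathfrak g\oplus V$ shows that
\begin{equation}\label{eq:half}
\dim G\cdot X=\tfrac12\dim\GL_N(\CC)\cdot X\qquad\text{for all }X\in V.
\end{equation}
For $X$ as in \eqref{eq:SA}, the right side equals $2\dim\GL_n(\CC)\cdot x$. The algebra homomorphism $\begin{bsmallmatrix}a&-b\\b&a\end{bsmallmatrix}\mapsto a+ib$ maps each of $\mathfrak k$ and $V\cap\cS$ bijectively onto $\CC^{n\times n}$. Hence $\dim[\mathfrak k,X]=\dim\GL_n(\CC)\cdot x$.
\end{proof}

We next attach an element of $W$ to each point of the cone
\[
\cX\coloneqq\{X\in V:X^2=t^2I\text{ for some }t\in\CC\}.
\]
On $\cO$ this is the invariant of Springer \cite{Springer,RS}. What we need is that it extends to $t=0$, where the points at infinity lie. Let $B_N$ be the group of all invertible upper triangular matrices.

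\begin{lemma}\label{lem:sigma}
Let $X\in\cX$ with $X^2=t^2I$. For $z\ne\pm t$, define $\sigma(X)\in\mathfrak S_N$ by $X+zI\in B_N\sigma(X)B_N$.
\begin{enumerate}[\upshape (i)]
\item The permutation $\sigma(X)$ is independent of $z$, lies in $W$, and satisfies $\sigma(X)^2=1$. It is invariant under $B$ and under nonzero scaling of $X$, and it equals $1$ if and only if $X$ is upper triangular. For $a>b$, it determines the rank of the submatrix of $X$ in rows $a,\dots,N$ and columns $1,\dots,b$.
\item For each $w\in W$, the set $\{X\in\cX:\sigma(X)\le w\}$ is closed.
\item If $\sigma(X)\ne1$, there is a simple root $\alpha$ such that $\sigma(g\cdot X)\le\sigma(X)$ for all $g\in P_\alpha$, with strict inequality for some $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_i$ be the span of the first $i$ basis vectors. Knowing the double coset of $X+zI$ is equivalent to knowing the numbers
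\[
r_{ij}(z)\coloneqq\dim\bigl(F_i+(X+zI)F_j\bigr).
\]
For $i\ge j$ we have $r_{ij}(z)=\dim(F_i+XF_j)$. Since $X-zI$ is a nonzero multiple of $(X+zI)^{-1}$, we also have $r_{ij}(z)=r_{ji}(-z)$. Thus $r_{ij}$ is independent of $z$ and symmetric in $i$ and $j$. Symmetry says that $\sigma\coloneqq\sigma(X)$ is its own inverse. This gives everything in (i) except that $\sigma\in W$.

In Case C, the matrix $X+zI$ is fixed by $g\mapsto J^{-1}g^\tp J$, which takes the double coset of $w$ to that of $w_0w^{-1}w_0$. So $\sigma$ commutes with $w_0$. In Case D, the matrix $(X+zI)/\sqrt{z^2-t^2}$ lies in $G$, so $\sigma\in W$ and this matrix lies in $B\sigma B$. Part (ii) now follows from the closure relations among Bruhat cells, taken in $\GL_N(\CC)$ in Cases A and C and in $G$ in Case D.

For (iii), choose $\alpha$ with $\sigma\alpha<0$. Then $\sigma s_\alpha<\sigma$ and $s_\alpha\sigma<\sigma$, so $P_\alpha\sigma P_\alpha\subseteq\overline{B\sigma B}$. This proves the weak inequality in Cases A and D. In Case C, $s_\alpha$ is a product of one or two commuting adjacent transpositions, each a left and right descent of $\sigma$ in $\mathfrak S_N$. The same argument applies to the corresponding parabolic subgroup of $\GL_N(\CC)$, which contains $P_\alpha$.

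Suppose that equality holds for all $g\in P_\alpha$. Then the flags $gF_\bullet$ and $(X+zI)gF_\bullet$ have constant relative position $\sigma$. So the spaces $K_{i,j}=gF_i\cap(X+zI)gF_j$ form vector bundles on $P_\alpha/B\cong\mathbb P^1$. Let $L_i$ be the line bundle $gF_i/gF_{i-1}$, which has degree $-\langle\chi_i,\alpha^\vee\rangle$. For $i=\sigma(j)$ we have $K_{i-1,j}=K_{i,j-1}$, of corank one in $K_{i,j}$. Therefore
\[
L_{\sigma(j)}\cong K_{i,j}/K_{i-1,j}=K_{i,j}/K_{i,j-1}\cong L_j .
\]
Comparing degrees for all $j$ gives $\sigma\alpha^\vee=\alpha^\vee$, contradicting $\sigma\alpha<0$.
\end{proof}

From now on, an \emph{orbit closure} means the closure $Z$ of a $B$-orbit $Z^\circ\subseteq\cO$. We write $\sigma_Z$ for the value of $\sigma$ on $Z^\circ$ and put $\rho(Z)\coloneqq\rho(\sigma_Z)$. The next proposition belongs to the theory of Springer, Richardson, and Brion \cite{Springer,RS,Brion01}. We give a proof in our setting.

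\begin{proposition}[Borel orbits]\label{prop:orbits}
There are finitely many orbit closures, and each orbit closure $Z$ has the following properties.
\begin{enumerate}[\upshape (i)]
\item $Z^\circ$ contains a symmetric signed permutation matrix. In particular, $Z$ is defined over $\RR$.
\item $\dim Z=p+\rho(Z)$.
\item $Z$ is normal.
\item If $\rho(Z)>0$, there are a simple root $\alpha$ and an orbit closure $Z_1$ such that $P_\alpha\cdot Z_1=Z$ and the proper map $P_\alpha\times^BZ_1\to Z$ is birational.
\end{enumerate}
\end{proposition}

\begin{proof}
For $X\in\cO$, conjugation by $X$ is an involutive automorphism $\theta$ of $G$. By Lemma~\ref{lem:groups}(i), we may move $X$ in its $B$-orbit so that $\theta(T)=T$. Then $X$ is a monomial matrix, with underlying permutation $\sigma=\sigma(X)$. In Cases C and D its antidiagonal vanishes, so the two-cycles of $\sigma$ come in pairs $(a\;b)\ne(\bar a\;\bar b)$. In every case, then, $T$ scales the nonzero off-diagonal entries of $X$ through characters $\chi_i\pm\chi_j$ and their inverses, where the pairs $\{i,j\}\subseteq\{1,\dots,n\}$ are disjoint and each occurs with one sign. These characters are part of a basis of the character lattice. So we may scale all nonzero entries to $\pm1$, and $X$ is then symmetric because $X^2=I$. This proves (i) and finiteness. It also shows that the group $T^\theta$ of fixed points is connected.

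The stabilizer of $X$ in $B$ is $(B\cap\theta B)^\theta$. It is the semidirect product of $T^\theta$ and a unipotent group, so it is connected. The Lie algebra $\mathfrak c=\mathfrak b\cap\theta\mathfrak b$ has dimension $\dim B-\ell(\sigma)$. Only the Cartan subalgebra $\mathfrak t$ and the roots fixed by $\sigma$ contribute to the trace of $\theta$, and opposite roots contribute equally. Since $\tr(\theta|_{\mathfrak g})=\dim G-2\dim\cO$, we get
\[
\tr(\theta|_{\mathfrak c})=\tfrac12\bigl(\tr(\theta|_{\mathfrak g})+\tr(\theta|_{\mathfrak t})\bigr)=\dim B-2p-\ell'(\sigma).
\]
Hence $\dim\mathfrak c^\theta=\frac12(\dim\mathfrak c+\tr(\theta|_{\mathfrak c}))=\dim B-p-\rho(\sigma)$, which is (ii).

Connectedness of the stabilizers has the following consequence.
\begin{itemize}
\item[$(*)$] A dominant $B$-equivariant map to $Z$ from an irreducible variety of the same dimension is birational.
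\end{itemize}
Indeed, the fibers over $Z^\circ$ are finite. So the preimage of $Z^\circ$ is a single orbit, whose stabilizer has finite index in a connected group.

For (iii), fix $X_0\in\cO$ and let $\Sigma=\{gB\in G/B:g^{-1}\cdot X_0\in Z\}$. This is irreducible because the stabilizer of $X_0$ in $G$ is connected. It is normal if and only if $Z$ is, since the two have the same preimage in $G$ under smooth surjections. Each coefficient of its class in the Schubert basis is the number of points in $\Sigma\cap g\overline{BwB}/B$, for general $g$ and some $w$ with $\ell(w)=\dim\cO-\dim Z$. These points correspond to the fiber over $g^{-1}\cdot X_0$ of $\overline{BwB}\times^BZ\to\cO$. By $(*)$, their number is $0$ or $1$, and Lemma~\ref{lem:brion} applies.

For (iv), take $X\in Z^\circ$ and $\alpha$ as in Lemma~\ref{lem:sigma}(iii). By (ii) and Lemma~\ref{lem:graded}, the irreducible variety $P_\alpha\cdot X$ is a finite union of $B$-orbits of dimension at most $\dim Z$. So its closure is $Z$. One of these orbits has smaller dimension; let $Z_1$ be its closure. Then $P_\alpha\times^BZ_1\to Z$ is proper and dominant, and its source has dimension $\dim Z_1+1\le\dim Z$. Now apply $(*)$.
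\end{proof}

For an orbit closure $Z$, we define the strata
\[
Y_Z\coloneqq Z\cap M,\qquad Y_Z^\circ\coloneqq Z^\circ\cap M.
\]
By Lemma~\ref{lem:trans} and Proposition~\ref{prop:orbits}, $Y_Z^\circ$ is nonempty, smooth of pure dimension $\rho(Z)$, and defined over $\RR$. Since $\cO$ is smooth, every component of $Y_Z$ has dimension at least $\dim Z+\dim M-\dim\cO=\rho(Z)$. The other orbits in $Z$ meet $M$ in smaller dimension. Hence $Y_Z$ has pure dimension $\rho(Z)$ and contains $Y_Z^\circ$ as a dense open subset. At one extreme, $Y_\cO=M$. At the other, if $\rho(Z)=0$, then $Z$ consists of upper triangular matrices with a fixed diagonal of signs, and $Y_Z$ is a single real point.

\section{Slicing by matrix entries}\label{sec:slice}

The nonzero weights of $V$ have multiplicity one. They are the roots of $G$ in Cases A and D, and the short roots in Case C. For a positive weight $\beta$, choose a position $(a,b)$ with $a>b$ and $\chi_b-\chi_a=\beta$, and let $x_\beta(X)\coloneqq X_{ab}$. This linear form on $V$ has weight $\beta$, and it is independent of the choice up to sign. A matrix in $V$ is upper triangular if and only if all the $x_\beta$ vanish on it.

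\begin{proposition}[Simple zeros]\label{prop:simple}
Let $Z$ be an orbit closure and suppose that $f=x_\beta|_Z$ is a nonzero $B$-eigenvector in $\CC[Z]$. Then $f$ vanishes to order one along every irreducible component $D$ of its zero set.
\end{proposition}

\begin{proof}
Orders of vanishing are defined because $Z$ is normal. We use induction on $\rho(Z)$, the case $\rho(Z)=0$ being vacuous. Take $\alpha$ and $Z_1$ as in Proposition~\ref{prop:orbits}(iv). Let $E\subseteq\CC[Z]$ be the $P_\alpha$-module generated by $f$. The unipotent radical of $P_\alpha$ acts trivially on $E$. Under the copy of $\SL_2$ attached to $\alpha$, the module $E$ is irreducible of highest weight $m=\langle\beta,\alpha^\vee\rangle\ge0$. If $u(s)$ is the root subgroup of $-\alpha$, then
\[
f(u(s)\cdot X)=f_0(X)+f_1(X)s+\dots+f_m(X)s^m\qquad\text{for }X\in Z,
\]
where $f_0=f$ and $f_0,\dots,f_m$ is a basis of $E$. The list of weights shows that either $m\le1$, or $m=2$ and $\beta=\alpha$. The function $f_1$ is the derivative of $f$ along a vector field tangent to $Z$. So we are done if $m\ge1$ and $f_1$ is not identically zero on $D$.

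Suppose $m=2$. The discriminant $f_1^2-4f_0f_2$ is $P_\alpha$-invariant, hence constant on $Z$. Let $X\in Z^\circ$ be a symmetric signed permutation matrix. As $f(X)\ne0$, the principal $2\times2$ submatrix of $X$ on which $u(s)$ acts is $\pm\begin{bsmallmatrix}0&1\\1&0\end{bsmallmatrix}$. So $f(u(s)\cdot X)=\pm(1-s^2)$ in the standard parametrization, and the discriminant is nonzero. It follows that $f_1$ has no zero on $D$, and we are done.

There remains the case where $m\le1$ and all of $E$ vanishes on $D$. Then $D$ is a component of the common zero set of $E$, so it is $P_\alpha$-stable. Suppose that $f$ vanishes to order at least two along $D$. By normality, the proper birational map $P_\alpha\times^BZ_1\to Z$ is an isomorphism over the generic point of $D$. The strict transform of $D$ is $P_\alpha$-stable, so it equals $P_\alpha\times^BD_1$ for a prime divisor $D_1\subseteq Z_1$. In the chart $\CC\times Z_1$ given by $(s,X)\mapsto u(s)\cdot X$, the function $\sum_jf_j(X)s^j$ vanishes to order at least two along $\CC\times D_1$. Hence each $f_j|_{Z_1}$ vanishes to order at least two along $D_1$.

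Since $P_\alpha\cdot Z_1=Z$, these restrictions are not all zero. The first nonzero one is a $B$-eigenvector. It is either $x_\beta|_{Z_1}$ or, if $m=1$, a multiple of $x_{\beta-\alpha}|_{Z_1}$, where $\beta-\alpha=s_\alpha\beta$ is again a positive weight. This contradicts the induction hypothesis.
\end{proof}

A hyperplane section may also lose degree at infinity. The next bound will rule this out.

\begin{proposition}[Points at infinity]\label{prop:infinity}
For every integer $j\ge0$,
\[
\dim\{X\in V\cap\cS: X^2=0,\;\rho(\sigma(X))\le j\}\le j.
\]
\end{proposition}

\begin{proof}
The square-zero elements of $V$ form finitely many $G$-orbits. This is clear in Case A. In the other cases, such an element is given by its image, which is isotropic, together with a nondegenerate skew form on that image, so Witt's theorem applies. Fix one orbit $\cO'$ and let
\[
C_j\coloneqq\{X\in\cO':\rho(\sigma(X))\le j\},
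\]
a closed $B$-stable subset of $\cO'$. We claim that
\begin{equation}\label{eq:Cj}
\dim C_j\le\tfrac12\dim\cO'+j.
\end{equation}
Given this, we partition $C_j$ into smooth $B$-stable locally closed pieces by passing to successive singular loci, and Lemma~\ref{lem:trans} yields $\dim(C_j\cap\cS)\le j$.

For $j\ge1$, Lemmas~\ref{lem:sigma}(iii) and~\ref{lem:graded} give $C_j\subseteq\bigcup_\alpha P_\alpha\cdot C_{j-1}$. Since $C_{j-1}$ is $B$-stable, $\dim C_j\le\dim C_{j-1}+1$. So it suffices to prove \eqref{eq:Cj} for the set $C_0$ of strictly upper triangular matrices in $\cO'$. In Cases A and D this is Lemma~\ref{lem:groups}(ii).

In Case C, every element of $V$ has even rank. If the rank on $\cO'$ is $2r$, then $\dim\cO'=4r(n-r)$ by \eqref{eq:half}. We show by induction on $n$ that the strictly upper triangular square-zero elements of rank $2r$ form a set of dimension at most $2r(n-r)$. For $n=1$ the only such element is $0$. In general, such an element has the form
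\[
X=\begin{bmatrix}0&*&0\\0&X'&y\\0&0&0\end{bmatrix},\qquad X'y=0,
\]
where the row $*$ is determined by $y\in\CC^{2n-2}$, and $X'$ is an element of the same kind for $n-1$. The rank of $X'$ is $2r$ or $2r-2$. In the first case $y$ lies in the image of $X'$, which gives dimension at most $2r(n-1-r)+2r$. In the second, $y\in\ker X'$ gives dimension at most $2(r-1)(n-r)+2(n-r)$. Both numbers equal $2r(n-r)$.
\end{proof}

We now list the forms $x_\beta$ as $x_1,\dots,x_\nu$, in any order for which the distance $a-b$ from the diagonal is nonincreasing. On $M$, up to constant factors, they are the entries below the diagonal in Case A, the real and imaginary parts of those entries in Case C, and the forms $Q_{ab}\pm Q_{ba}$ with $a>b$ in Case D.

Let $Z$ be an orbit closure with $\rho(Z)>0$. Its \emph{corner} is the first $x_i$ that is not identically zero on $Z$. If the corner is the entry $X_{ab}$, then all other entries in rows $a,\dots,N$ and columns $1,\dots,b$ vanish on $Z$. So the corner is a $B$-eigenvector in $\CC[Z]$ and has no zero on $Z^\circ$. Let $\mathcal D(Z)$ be the set of irreducible components of its zero set. These are $B$-stable, so they are orbit closures $D$ with $\rho(D)=\rho(Z)-1$.

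\begin{corollary}[Degree as a sum]\label{cor:sum}
Let $Z$ be an orbit closure with $\rho(Z)>0$ and corner $x_i$.
\begin{enumerate}[\upshape (i)]
\item If $D\in\mathcal D(Z)$ and $y\in Y_D^\circ$, then $Y_Z$ is smooth at $y$ and the differential of $x_i|_{Y_Z}$ at $y$ is nonzero. Near $y$, the variety $Y_Z$ is the union of $Y_D^\circ=\{x_i=0\}$ and $Y_Z^\circ=\{x_i\ne0\}$.
\item $\deg Y_Z=\sum_{D\in\mathcal D(Z)}\deg Y_D$.
\end{enumerate}
\end{corollary}

\begin{proof}
By normality and Proposition~\ref{prop:simple}, at a general point of $D$ the variety $Z$ is smooth and $x_i$ is a local equation of $D$ with nonzero differential. By $B$-equivariance, this holds at every point of $D^\circ$. The set $Z^\circ\cup D^\circ$ is open in $Z$. Since $M$ is transverse to $D^\circ$, it is also transverse to $Z$ at $y$, and $T_yZ=T_yD^\circ+T_yY_Z$. This gives (i).

The hyperplane $x_i=0$ contains no component of $Y_Z$. By (i), the affine part of the cycle that it cuts out on the projective closure is $\sum_DY_D$, with all multiplicities one. For (ii), we must show that this cycle has no component at infinity.

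Let $[X:0]$ be a point at infinity of the closure. Then $X=\lim t_lX_l$ with $X_l\in Y_Z^\circ$ and nonzero $t_l\to0$. So $X\in V\cap\cS$, $X^2=0$, and $\sigma(X)\le\sigma_Z$ by Lemma~\ref{lem:sigma}(ii). Suppose that $x_i(X)=X_{ab}=0$. Then the submatrix of $X$ in rows $a,\dots,N$ and columns $1,\dots,b$ is zero, whereas on $Z^\circ$ it has rank one. Hence $\sigma(X)\ne\sigma_Z$, and so $\rho(\sigma(X))\le\rho(Z)-1$. By Proposition~\ref{prop:infinity}, such matrices $X$ lie in a cone of dimension at most $\rho(Z)-1$. The cone over any component of the cycle has dimension $\rho(Z)$, so no component lies at infinity.
\end{proof}

As an illustration, take $\Gr(2,\RR^4)$ and set $X_{41}=X_{31}=0$. Then $X^2=I$ forces $X_{21}X_{32}=X_{21}X_{42}=0$. The section consists of two Veronese surfaces, on which $X_{11}=\pm1$, and a product of two conics, on which $X$ is block diagonal. This recovers $d_{2,4}=4+4+4=12$.

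\section{Real degrees of $\Gr(k,\RR^n)$, $\Gr(k,\CC^n)$, and $\SO_n(\RR)$}\label{sec:deg}

The following conjecture was made in \cite{BBBKR}, in the language of witness sets, on the basis of numerical experiments. It is Case D of our main result.

\begin{conjecture}[Brandt, Bruce, Brysiewicz, Krone, and Robeva]\label{conj}
For every $n$, some affine subspace of complementary dimension meets $\SO_n(\CC)$ in $\deg\SO_n(\CC)$ distinct points, all of them real.
\end{conjecture}

Below, $0<\varepsilon_1\ll\dots\ll\varepsilon_\nu\ll1$ means that the numbers are chosen in the order $\varepsilon_\nu,\dots,\varepsilon_1$, each positive and sufficiently small given the earlier choices.

\begin{theorem}[Real degree]\label{thm:main}
In any of Cases A, C, D, let $Z$ be an orbit closure with $q=\rho(Z)\ge1$. Let $v_0,\dots,v_\nu\in\RR^q$ be such that any $q$ of them are linearly independent, e.g., $v_j=(1,j,\dots,j^{q-1})$. For $0<\varepsilon_1\ll\dots\ll\varepsilon_\nu\ll1$, the linear system
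\begin{equation}\label{eq:system}
\sum_{j=1}^\nu\frac{x_j(X)}{\varepsilon_j}\,v_j=v_0
\end{equation}
has exactly $\deg Y_Z$ solutions $X\in Y_Z$, and all of them are real and nondegenerate. In particular, taking $Z=\cO$, we have
\[
\rdeg\Gr(k,\RR^n)=d_{k,n},\qquad \rdeg\Gr(k,\CC^n)=\deg\Gr(k,\CC^n),\qquad \rdeg\SO_n(\RR)=\deg\SO_n(\RR)
\]
for all $1\le k<n$, and Conjecture~\ref{conj} holds.
\end{theorem}

\begin{proof}
Fix $q$ and the $v_j$, and let $Z$ now vary over all orbit closures. We prove the following statement for $i=\nu+1,\nu,\dots,1$ in turn, choosing $\varepsilon_i$ at step $i$.
\begin{itemize}
\item[$(\mathrm H_i)$] Suppose that $x_1,\dots,x_{i-1}$ vanish on $Z$, and that $F\subseteq\{1,\dots,i-1\}$ satisfies $|F|+\rho(Z)=q$. Then the system
\begin{equation}\label{eq:Hi}
\sum_{j\in F}u_jv_j+\sum_{j\ge i}\frac{x_j(X)}{\varepsilon_j}\,v_j=v_0
\end{equation}
has at least $\deg Y_Z$ nondegenerate solutions $(u,X)\in(\RR\setminus\{0\})^F\times Y_Z^\circ(\RR)$.
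\end{itemize}
If $i=\nu+1$, then $Z$ consists of upper triangular matrices. So $\rho(Z)=0$, $Y_Z$ is one real point, and $|F|=q$. By Cramer's rule, \eqref{eq:Hi} has a unique solution $u$, and none of its coordinates is zero.

Assume $(\mathrm H_{i+1})$, and let $(Z,F)$ be as in $(\mathrm H_i)$. If $x_i$ vanishes on $Z$, then \eqref{eq:Hi} is the system in $(\mathrm H_{i+1})$ for the same pair. Otherwise $x_i$ is the corner of $Z$. For each $D\in\mathcal D(Z)$, apply $(\mathrm H_{i+1})$ to the pair $(D,F\cup\{i\})$. We obtain $\deg Y_D$ nondegenerate solutions $(u^*,u_i^*,y^*)$, with $y^*\in Y_D^\circ(\RR)$, of
\begin{equation}\label{eq:limit}
\sum_{j\in F}u_jv_j+u_iv_i+\sum_{j>i}\frac{x_j(y)}{\varepsilon_j}\,v_j=v_0 .
\end{equation}

Fix one of them. Since $Y_Z$ is defined over $\RR$, Corollary~\ref{cor:sum}(i) provides a real analytic parametrization $\varphi(s,y)$ of $Y_Z(\RR)$ near $y^*$, defined for small $s\in\RR$ and for $y\in Y_D^\circ(\RR)$ near $y^*$, such that
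\[
\varphi(0,y)=y,\qquad x_i(\varphi(s,y))=s .
\]
For $\varepsilon_i\ne0$, the substitution $X=\varphi(\varepsilon_iu_i,y)$ is a change of local coordinates. It turns \eqref{eq:Hi} into
\[
\sum_{j\in F}u_jv_j+u_iv_i+\sum_{j>i}\frac{x_j(\varphi(\varepsilon_iu_i,y))}{\varepsilon_j}\,v_j=v_0 .
\]
This system is analytic in $\varepsilon_i$ at $\varepsilon_i=0$, where it equals \eqref{eq:limit}. By the implicit function theorem, for small $\varepsilon_i$ it has a nondegenerate real solution, which tends to $(u^*,u_i^*,y^*)$ as $\varepsilon_i\to0$. The coordinates $u_j$ with $j\in F\cup\{i\}$ remain nonzero. In particular $x_i(X)=\varepsilon_iu_i\ne0$, so $X\in Y_Z^\circ(\RR)$.

The sets $Y_D^\circ$ are disjoint. So the triples $(u,x_i(X)/\varepsilon_i,X)$ obtained in this way have distinct limits, and the solutions $(u,X)$ are distinct for small $\varepsilon_i$. By Corollary~\ref{cor:sum}(ii), there are $\sum_D\deg Y_D=\deg Y_Z$ of them. As there are finitely many pairs $(Z,F)$, every sufficiently small $\varepsilon_i>0$ works for all pairs at once. This proves $(\mathrm H_i)$.

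Statement $(\mathrm H_1)$ gives $\deg Y_Z$ nondegenerate real solutions of \eqref{eq:system}. Each is an irreducible component of the complex solution set, so by B\'ezout's theorem there are no other solutions.
\end{proof}

The remaining orbit closures give the same conclusion for many subvarieties. We record the most familiar ones.

\begin{corollary}[Schubert varieties]\label{cor:schubert}
In the model \eqref{eq:real}, every Schubert variety of $\Gr(k,\RR^n)$ has real degree equal to its degree.
\end{corollary}

\begin{proof}
After an orthogonal change of basis, we may assume that the defining flag is the standard one. Let $\Omega$ be the corresponding variety of $k$-planes in $\CC^n$. In Case A, the set $Z=\{X\in\cO:\ker(X-I)\in\Omega\}$ is closed and $B$-stable. It is an affine space bundle over $\Omega$, hence irreducible, so it is an orbit closure. The map $X\mapsto\ker(X-I)$ identifies $Y_Z$ with the open set of planes in $\Omega$ on which the standard bilinear form is nondegenerate. This open set contains $\Omega(\RR)$, which is Zariski dense in $\Omega$. So $Y_Z$ is the complex locus of the real Schubert variety, and Theorem~\ref{thm:main} applies.
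\end{proof}

\begin{corollary}[Other solution counts]\label{cor:counts}
Let $M(\RR)$ be $\Gr(k,\RR^n)$, $\Gr(k,\CC^n)$, or $\SO_n(\RR)$, with dimension $p$ and degree $d$.
\begin{enumerate}[\upshape (i)]
\item For every even $r$ with $0\le r\le d$, some system of $p$ real affine-linear equations has exactly $r$ solutions on $M(\RR)$, all nondegenerate.
\item The largest number of nondegenerate solutions on $M(\RR)$ of $p$ real polynomial equations of positive degrees $m_1,\dots,m_p$ is $m_1\cdots m_p\,d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $h_1=\dots=h_p=0$ be a linear system with $d$ nondegenerate real solutions. This property persists under small perturbations. By Sard's theorem, we may assume that $h_1,\dots,h_{p-1}$ cut out a smooth compact curve in $M(\RR)$ transversally, and that $h_p$ is a Morse function on this curve. The critical values at two distinct critical points can be separated by a further small linear perturbation, so we may take all critical values distinct. As $c$ increases from $0$ to $\infty$, the number of points of the curve with $h_p=c$ goes from $d$ to $0$, changing by $\pm2$ across each critical value. This proves (i).

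In (ii), the upper bound is B\'ezout's. It is attained by the equations $\prod_{l=1}^{m_i}(h_i-l\eta)=0$, $i=1,\dots,p$, for small $\eta>0$.
\end{proof}

For reference, we write down the two real degrees for Grassmannians. By the symmetry $X\mapsto-X$ we may assume $k\le n/2$. Once Theorem~\ref{thm:main} is known, the calculation is routine and follows \cite{BBBKR,LY}. For $n=2k$, the second expression below is the degree of the scheme of square-zero matrices given in \cite{KZJ}.

\begin{proposition}[Explicit values]\label{prop:values}
Let $1\le k\le n/2$ and $e_i\coloneqq n-2k+2i-2$. Then
\[
\rdeg\Gr(k,\RR^n)=\Pf(c_{ij}),\qquad
\rdeg\Gr(k,\CC^n)=2^k\det\biggl[\binom{e_i+e_j+1}{e_i}\biggr]_{i,j=1}^k,
\]
where $(c_{ij})$ is the skew-symmetric matrix with
\[
c_{ij}=2\sum_{l=e_i+1}^{e_j}\binom{e_i+e_j+1}{l},\qquad 1\le i<j\le k,
\]
bordered by $c_{i,k+1}=2^{e_i+1}$ when $k$ is odd.
\end{proposition}

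\begin{proof}
By Theorem~\ref{thm:main}, it suffices to compute the degrees. Let $\Delta=\{s\in\RR^k:0<s_1<\dots<s_k\}$ and $|s|=\sum_is_i$. If $\psi$ is a homogeneous polynomial of degree $p-k$, then
\begin{equation}\label{eq:laplace}
p!\int_{\Delta\cap\{|s|\le1\}}\psi(s)\,ds=\int_\Delta\psi(s)\exp(-|s|)\,ds .
\end{equation}
With this, the three integral expressions in the proof of \cite[Theorem~4.3]{LY} all become
\[
d_{k,n}=2^{k(n-k)}\int_\Delta\det[\phi_i(s_j)]\,ds,\qquad\phi_i(s)\coloneqq\frac{s^{e_i}\exp(-s)}{e_i!}.
\]
By de Bruijn's formula \cite{deBruijn}, the integral is the Pfaffian with entries
\[
\int_0^\infty\!\!\int_0^\infty\operatorname{sgn}(s'-s)\,\phi_i(s)\phi_j(s')\,ds\,ds'=2^{-e_i-e_j-2}c_{ij},
\]
bordered by $\int_0^\infty\phi_i=1$ when $k$ is odd. Since $\sum_i(e_i+1)=k(n-k)$, the first formula follows.

In Case C we have $M\cong\GL_n/(\GL_k\times\GL_{n-k})$. Its coordinate ring is the multiplicity-free sum of the modules with highest weights $(\mu_1,\dots,\mu_k,0,\dots,0,-\mu_k,\dots,-\mu_1)$, where $\mu$ runs over partitions with at most $k$ parts \cite[Section~12.3]{GW}. Polynomials of degree at most $d$ give exactly the summands with $|\mu|\le d$. Indeed, their weights have $1$-norm at most $2d$, and a highest weight vector of degree $|\mu|$ is given by a product of lower left corner minors. By Weyl's formula, the dimension of the summand is a polynomial in $\mu$ with leading form
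\[
\frac{2^k}{\prod_ie_i!\,(e_i+1)!}\prod_i\mu_i^{2(n-2k)+1}\prod_{i<j}(\mu_i^2-\mu_j^2)^2,
\]
of degree $p-k$. The degree of $M$ is $p!$ times the leading coefficient of its Hilbert polynomial, so it equals \eqref{eq:laplace} with this form as $\psi$. The part that depends on $\mu$ is $\det[\mu_j^{e_i}]\det[\mu_j^{e_i+1}]$. By the Cauchy--Binet formula for integrals, it contributes $\det[(e_i+e_j+1)!]$, which gives the second formula.
\end{proof}

For $k=1,2,3,4$, the real degree of $\Gr(k,\RR^{2k})$ is thus $2$, $12$, $184$, $7056$, and that of $\Gr(k,\CC^{2k})$ is $2$, $28$, $2456$, $1327632$. Since the trace is constant on \eqref{eq:herm}, the equations may be taken homogeneous in the projector. So the case $k=1$ says that $2n-2$ Hermitian forms can have exactly $\binom{2n-2}{n-1}$ common zeros in $\CC\mathbb P^{n-1}$.

\section{Conclusion}

For the real and complex Grassmannians and the special orthogonal group, the degree is a property of the embedded real manifold: it is the largest number of points in a transverse linear section. Both sides of this statement are unchanged by real affine isomorphisms. So it holds equally for projection matrices, and for every model of the Grassmannian by symmetric or Hermitian matrices with two prescribed eigenvalues.

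We have not settled the corresponding question for quaternionic Grassmannians, for Stiefel manifolds, or for flag manifolds modeled by symmetric matrices with three or more prescribed eigenvalues. In the last case, a Borel subgroup has infinitely many orbits on the ambient conjugacy class, so Proposition~\ref{prop:orbits} fails. Our proof also gives no explicit bound on how small the $\varepsilon_j$ in \eqref{eq:system} must be.

\end{document}
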